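\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\para}[1]{\bigskip\noindent(#1.)\quad}
\newcommand{\thm}[1]{\medskip\noindent{\bf Theorem #1.}\ }

\begin{document}

\begin{center}
{\large\bf CONTACT INTERACTIONS ON ARBITRARY CLOSED NULL SETS\\ FROM FLUX CONSERVATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Gamma$ be any closed subset of the line of measure zero. We prove that conservation of the current alone determines the contact interactions on $\Gamma$: a maximal linear space of flux-conserving wave functions is automatically the domain of a self-adjoint Hamiltonian, and we list all these Hamiltonians. Among the self-adjoint extensions of the free operator off $\Gamma$, they are exactly the strong resolvent limits of Schr\"odinger operators with smooth scalar and vector potentials. For compact $\Gamma$ we determine when the limit can be taken in norm, and we show that a transmitting interaction is fixed, up to gauge, by its reflection amplitude.
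\end{abstract}

\para{1}
Contact interactions are among the oldest solvable models of quantum mechanics [1]. Boya and Sudarshan [2] obtained the $\delta$ and $\delta'$ conditions, and a superposition of them, from conservation of the current across one point. The complete answer for one point is a four-parameter family [3], which also serves for discrete sets [4]. On a Cantor set there may be no one-sided limits to match. Local interactions on such sets have been defined abstractly [5] and special classes have been constructed [5--7], but we know of no classification. Here we carry out the flux argument on every closed null set (Theorem 1), and then treat approximation by potentials (Theorem 2) and scattering (Theorem 3).

Let $\Gamma\subset\R$ be closed and of measure zero, and let $\Omega=\R\setminus\Gamma$. The components of $\Omega$ are the {\it gaps}. Put $L\psi=-\psi''$ on $\Omega$, and
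\[
{\cal D}=\{\psi\in L^2(\R)\cap H^2_{\rm loc}(\Omega):\ L\psi\in L^2(\R)\}.
\]
Every self-adjoint extension of $L|_{C_0^\infty(\Omega)}$ is a restriction of $L|_{\cal D}$. On $\Omega$ we define the bracket and the current by
\begin{equation}
[\varphi,\psi]=\bar\varphi\psi'-\bar\varphi'\psi,\qquad [\psi,\psi]=i\,j_\psi ,
\end{equation}
so that $[\varphi,\psi]'=\overline{L\varphi}\,\psi-\bar\varphi\,L\psi$. We say that $\psi\in{\cal D}$ {\it conserves flux} if
\begin{equation}\label{flux}
j_\psi(x)=-2\,\im\!\int_{-\infty}^x\bar\psi\,L\psi=2\,\im\!\int_x^{\infty}\bar\psi\,L\psi\qquad\text{for all }x\in\Omega .
\end{equation}
This is the continuity equation for $i\dot\psi=L\psi$, integrated on each side of $x$.

For an open interval $U$, call a function on $U\cap\Omega$ {\it matched} on $U$ if it is the restriction of a locally absolutely continuous function on $U$. The extension is unique and we use the same symbol for it. Since $\Gamma$ is null, (\ref{flux}) says that $j_\psi$ is matched on $\R$ and tends to zero at $\pm\infty$.

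A {\it conservative space} is a linear subspace $D\subset{\cal D}$ all of whose elements conserve flux. By polarization, every bracket of two elements of $D$ is then matched and tends to zero at $\pm\infty$. In particular $L$ is symmetric on $D$. Adding $C_0^\infty(\Omega)$ to $D$ preserves these properties, so we always assume $C_0^\infty(\Omega)\subset D$.

Consider first the points of zero flux,
\begin{equation}
W=\{x\in\R:\ j_\psi(x)=0\ \text{ for all }\psi\in D\},
\end{equation}
which we call {\it walls}. All brackets vanish there. The set $W$ is closed, and $W\subset\Gamma$ because test functions have arbitrary Cauchy data at a point of $\Omega$. The components of $\R\setminus W$ are the {\it channels}.

\para{2}
We now describe what replaces the matching conditions inside a channel. A {\it gauge} is a function $\tau$ of modulus one which is constant on each gap. A {\it frame} on an open interval $I$ is a row $w=(u,v)$ of functions on $I\cap\Omega$ such that
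\begin{itemize}
\item on each gap, $w$ is a constant phase times a pair of real affine functions with Wronskian $1$;
\item $u,v\in L^2_{\rm loc}(I)$.
\end{itemize}
No other relation between different gaps is required. In terms of
\[
M=\begin{pmatrix}u&v\\u'&v'\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
the first condition says that $M'=NM$ and that $M$ takes values in the group $\mathbb G=U(1)\cdot SL(2,\R)$. Thus $M^*JM=J$, and on a gap any two frames differ by a constant right factor in $\mathbb G$.

The coordinates of $\psi$ in the frame are $Y_\psi=M^{-1}(\psi,\psi')^T$. Direct computation on the gaps gives
\begin{equation}\label{coord}
Y_\psi=\begin{pmatrix}-[v,\psi]\\ {[u,\psi]}\end{pmatrix},\quad \psi=wY_\psi,\quad Y_\psi'=Jw^*L\psi,\quad [\varphi,\psi]=Y_\varphi^*JY_\psi .
\end{equation}
Our matching condition is that {\it $Y_\psi$ be matched on $I$}. Let $T$ be the operator $L$ on the functions with $\psi,L\psi\in L^2(I)$ that satisfy it. By a {\it solution} of $L\psi=z\psi$ we always mean one with matched $Y_\psi$.

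The matrix $h=w^*w$ is real, nonnegative and locally integrable, and its kernel is constant on no interval. The map $Y\mapsto wY$ is unitary from $L^2_h(I)$ onto $L^2(I)$. By (\ref{coord}) it identifies $T$ with the maximal operator of the canonical system
\begin{equation}\label{can}
Y'=zJhY .
\end{equation}
For the converse inclusion, note that $wJw^*=0$ and $w'Jw^*=-1$, so that $Y'=Jw^*f$ implies $Y_{wY}=Y$ and $L(wY)=f$.

Call an end of $I$ {\it limit circle} if $u$ and $v$ are both square integrable near it, and {\it limit point} otherwise. Weyl's theory of real $2\times2$ canonical systems [8] gives the following facts.
\begin{itemize}
\item[(W1)] At a limit circle end all solutions are square integrable, and $Y_\psi$ has a limit for each $\psi\in D(T)$. At a limit point end $[\varphi,\psi]\to0$ for all $\varphi,\psi\in D(T)$.
\item[(W2)] At each limit circle end choose a {\it boundary line} $\C e$, with $0\ne e\in\R^2$, and require $\lim Y_\psi\in\C e$. This defines a self-adjoint restriction $H_I$ of $T$. A core consists of those $\psi\in D(H_I)$ for which $Y_\psi$ is constant near the limit circle ends and zero near the limit point ends.
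\item[(W3)] If $w$ is real and $z$ is in the resolvent set, then $(H_I-z)^{-1}$ has the kernel $s_-(x_<)s_+(x_>)$. Here $x_<$ and $x_>$ are the smaller and the larger argument. The solutions $s_-$ and $s_+$ are square integrable and obey the boundary condition at the left and right end respectively, and $s_-'s_+-s_-s_+'=1$. They can be taken real for real $z$.
\end{itemize}

\para{3}
The main step is to show that {\it non-zero flux creates a frame}. Let $D$ be conservative, and suppose $j_\psi(x_0)\ne0$ for some $\psi\in D$. Choose a bounded open interval $U\ni x_0$ on whose closure $j_\psi\neq0$. We construct a frame on $U$ in which $Y_\varphi$ is matched for every $\varphi\in D$.

We shall twice use the following patching argument. Suppose that each point of an open interval has a neighbourhood carrying a gauge, or a frame, with some local property that survives multiplication by a constant in $U(1)$, or in $\mathbb G$. Since $\Omega$ is dense, there are points $\dots<c_{-1}<c_0<c_1<\dots$ of $\Omega$, tending to the ends of the interval, such that each $[c_n,c_{n+1}]$ lies in one of these neighbourhoods. Successive multiplication by constants makes the local objects agree near each $c_n$. The result has the property on the whole interval.

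The brackets $[\psi,\varphi]$ supply one matched coordinate. The natural second one is
\[
\beta_\varphi=[\bar\psi,\varphi]=\psi\varphi'-\psi'\varphi .
\]
Its derivative $\varphi L\psi-\psi L\varphi$ is integrable, but $\beta_\varphi$ need not be matched, since $\bar\psi$ need not lie in $D$. However, the algebraic identity
\begin{equation}\label{plucker}
\overline{\beta_{\varphi_1}}\,\beta_{\varphi_2}=\overline{[\psi,\varphi_1]}\,[\psi,\varphi_2]+i\,j_\psi\,[\varphi_1,\varphi_2]
\end{equation}
shows that all these {\it products} are matched for $\varphi_1,\varphi_2\in D$. We claim that there is a single gauge $\sigma$ for which every $\sigma\beta_\varphi$ is matched on $U$.

Let $Z\subset U$ be the set where all the continuous functions $|\beta_\varphi|^2$ vanish. It is closed in $U$, and $Z\subset\Gamma$ because $D$ contains the test functions. Near a point of $U\setminus Z$ some $\beta=\beta_{\varphi_0}$ is bounded away from zero. Let $\Theta$ be a primitive of the integrable function $\im(\beta'/\beta)$, and set
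\[
\sigma=e^{i\Theta}\,\bar\beta/|\beta| .
\]
Then $\sigma'=0$ on the gaps, and $\sigma\beta_\varphi=e^{i\Theta}\bar\beta\beta_\varphi/|\beta|$ is matched by (\ref{plucker}). Patching gives such a gauge on each component of $U\setminus Z$.

Extend $\sigma\beta_\varphi$ by zero on $Z$. The extension is continuous on $U$, because its modulus is. It is locally absolutely continuous off $Z$, with integrable derivative. The integral of this derivative over a component of $U\setminus Z$ with both ends in $Z$ is zero. Hence $\sigma\beta_\varphi$ is a primitive of its derivative on all of $U$, which proves the claim.

Choose a gauge $\tau$ with $\tau^2=\sigma$ and multiply all elements of $D$ by $\tau$ on $U$. This leaves the brackets unchanged and replaces $\beta_\varphi$ by $\sigma\beta_\varphi$. A frame $w$ for the new functions gives the frame $\bar\tau w$ for the old ones. We may therefore assume that both $[\psi,\varphi]$ and $[\bar\psi,\varphi]$ are matched. Writing $\psi=p+ir$ with $p,r$ real, we see that $[p,\varphi]$ and $[r,\varphi]$ are matched.

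It remains to correct $p$ and $r$ to affine functions. Put $\eta=2/j_\psi$ and
\[
G=\begin{pmatrix}p&\eta r\\p'&\eta r'\end{pmatrix},\qquad \det G=1 .
\]
On the gaps $G'=NG+GQ$, where
\begin{equation}
Q=\begin{pmatrix}\eta r\\-p\end{pmatrix}\big(Lp,\ \eta Lr\big)+\frac{\eta'}{\eta}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
The matrix $Q$ is real, and it is traceless because $\det G=1$. It is integrable on $U$, because $p,r,Lp,Lr\in L^2$, the functions $\eta^{\pm1}$ are bounded, and $j_\psi'\in L^1$. So $C'=-QC$, $C(x_0)=1$, has a bounded absolutely continuous solution $C:U\to SL(2,\R)$.

Now $M=GC$ takes values in $SL(2,\R)$ and satisfies $M'=NM$ on the gaps. Its first row $(u,v)=(p,\eta r)C$ is square integrable, and is therefore a frame. Finally,
\[
\begin{pmatrix}[u,\varphi]\\ {[v,\varphi]}\end{pmatrix}=M^TJ\begin{pmatrix}\varphi\\ \varphi'\end{pmatrix}=C^T\begin{pmatrix}[p,\varphi]\\ \eta\,[r,\varphi]\end{pmatrix}
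\]
is matched for all $\varphi\in D$, as required.

\para{4}
Walls and frames together give the general solution.

\thm{1} {\it Choose a closed set $W\subset\Gamma$, a frame on each component $I$ of $\R\setminus W$, and a boundary line at each limit circle end. Then
\begin{equation}\label{H}
H=\bigoplus_I H_I
\end{equation}
is self-adjoint in $L^2(\R)$ and its domain is conservative. Every conservative space is contained in such a domain. Consequently the following are equivalent for a subspace $D\subset{\cal D}$:
\begin{itemize}
\item[(i)] $D$ is a maximal conservative space;
\item[(ii)] $D$ is conservative and $L$ is self-adjoint on $D$;
\item[(iii)] $D$ is the domain of an operator (\ref{H}).
\end{itemize}
The operator determines $W$. It determines the frames and boundary lines up to one constant change of frame $w\to wC$, $C\in\mathbb G$, in each channel.}

\medskip\noindent{\it Proof.} Self-adjointness follows from (W2), since $W$ is null. Let $\psi\in D(H)$. By (\ref{coord}) and (W1), $j_\psi$ is matched on each $I$ and tends to zero at both of its ends. So the integrable function $\im\bar\psi L\psi$ has integral zero over every $I$. Summing over the intervals on either side of $x$ gives (\ref{flux}).

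Conversely, let $D$ be conservative, with walls $W$. By paragraph (3.) and patching, each channel has a frame in which all $Y_\varphi$, $\varphi\in D$, are matched. Each end of the channel is a wall or is infinite, so $Y_\varphi^*JY_\psi\to0$ there for all $\varphi,\psi\in D$. At a limit circle end the limits of the $Y_\varphi$ thus form a subspace of $\C^2$ on which the form $Y_1^*JY_2$ vanishes. Such a subspace lies in a line $\C e$ with $e$ real. With these boundary lines, $D\subset D(H)$.

This gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) has been shown. Also (ii)$\Rightarrow$(i), since a self-adjoint operator has no proper symmetric extension.

For uniqueness, call $\chi\in C_0^\infty(\R)$ a {\it cutoff} if $\chi'$ is supported in $\Omega$. Multiplication by a cutoff preserves the matching condition, because
\begin{equation}\label{cut}
Y_{\chi\psi}=\chi Y_\psi+\chi'\psi\,M^{-1}(0,1)^T .
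\end{equation}
There are cutoffs supported in $I$ and equal to $1$ on any given compact part of $I$. For these, $\chi u,\chi v\in D(H)$. Since $j_{u+iv}=2$, no point of $I$ is a wall of $D(H)$, while every point of $W$ is one by the first paragraph of the proof. The functions on $I$ that agree locally with elements of $D(H)$ and satisfy $L\psi=0$ are those with constant $Y_\psi$. So $H$ determines the span of $u$ and $v$, and then the boundary lines. $\Box$

\medskip
If $H$ commutes with complex conjugation, the frames can be taken real. Indeed, make $w$ real on one gap. The components of $\bar w$ lie in the span of $u$ and $v$, and $\bar w=w$ on that gap, so $\bar w=w$ throughout the channel.

\para{5}
We next compare these operators with the ordinary Hamiltonians
\begin{equation}\label{smooth}
H_{A,V}=\Big(-i\frac{d}{dx}-A\Big)^2+V,\qquad A,V\in C_0^\infty(\R)\ \text{real}.
\end{equation}
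Call $H$ {\it locally compact} if $1_{[-a,a]}(H-i)^{-1}$ is compact for every $a>0$.

\thm{2} {\it For a self-adjoint extension $H$ of $L|_{C_0^\infty(\Omega)}$ the following are equivalent:
\begin{itemize}
\item[(a)] $D(H)$ is conservative;
\item[(b)] $H$ is a strong resolvent limit of operators $H_{A_n,V_n}$;
\item[(c)] for any open sets $O_n\supset\Gamma$, $H$ is such a limit with $A_n,V_n$ supported in $O_n$.
\end{itemize}
Suppose these hold. If $\Gamma$ is compact, the convergence in (b) or (c) can be achieved in the norm resolvent sense if and only if $H$ is locally compact, which is always so when there are no walls. If $H$ commutes with complex conjugation, one can take $A_n=0$ throughout.}

\medskip
Clearly (c) implies (b). The operators (\ref{smooth}) are locally compact, hence so are their norm resolvent limits. An operator (\ref{H}) with finitely many channels, all of whose finite ends are limit circle, is locally compact: by (W1) and (W3), applied after a gauge transformation, $1_{[-a,a]}(H-i)^{-1}$ has a square integrable kernel. This covers the case of no walls.

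We now prove that (b) implies (a), with no condition on the size or the supports of the potentials. Write $H_n=H_{A_n,V_n}$, fix $x\in\Omega$, and define on $D(H)$ the form
\[
\omega(\varphi,\psi)=\int_{-\infty}^x\big(\overline{H\varphi}\,\psi-\bar\varphi\,H\psi\big).
\]
Put $\psi_n=(H_n-i)^{-1}(H-i)\psi$, and define $\varphi_n$ likewise. Then $\psi_n\to\psi$ and $H_n\psi_n\to H\psi$ in $L^2$. Integration by parts gives
\[
\omega(\varphi,\psi)=\lim_n\big([\varphi_n,\psi_n]-2iA_n\bar\varphi_n\psi_n\big)(x).
\]
Each form on the right has rank at most two, so the same is true of $\omega$.

The difference $c(\varphi,\psi)=\omega(\varphi,\psi)-[\varphi,\psi](x)$ vanishes when either argument is in $C_0^\infty(\Omega)$. Choose $\chi_1,\chi_2\in C_0^\infty(\Omega)$ with Cauchy data $(1,0)$ and $(0,1)$ at $x$. For $\psi\in D(H)$, the matrix of $\omega$ on the three vectors
\[
\chi_1,\qquad \chi_2,\qquad \psi-\psi(x)\chi_1-\psi'(x)\chi_2
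\]
is block diagonal, with blocks $J$ and $c(\psi,\psi)$. Its determinant vanishes, so $c(\psi,\psi)=0$. This is the first equality in (\ref{flux}). The second follows from the symmetry of $H$.

\para{6}
To finish the proof of Theorem 2 we must construct the potentials. We need the following way of joining solutions.

Let $y^-$ and $y^+$ be smooth real pairs $y=(y_1,y_2)$ with
\begin{equation}\label{wr}
y_1'y_2-y_1y_2'=1,
\end{equation}
given near the left and right ends of a bounded open interval $U$. {\it For every $\delta>0$ they can be joined across $U$ by a smooth pair satisfying (\ref{wr}) and $\int_U|y|^2<\delta$.}

To see this, write $y=\rho\,(\sin\vartheta,\cos\vartheta)$, so that (\ref{wr}) reads $\vartheta'=\rho^{-2}$. Choose a smooth $\rho_0>0$, equal to $|y^\pm|$ near the ends, with $\int_U\rho_0^2<\delta$. Take a non-zero $\zeta\ge0$ in $C_0^\infty(U)$, and define $\rho\le\rho_0$ by $\rho^{-2}=\rho_0^{-2}+\kappa\zeta$, $\kappa\ge0$. A suitable $\kappa$ gives $\int_U\rho^{-2}$ the value modulo $2\pi$ that joins the two angles. The resulting pair satisfies
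\begin{equation}\label{milne}
y''=\big(\rho''/\rho-\rho^{-4}\big)\,y .
\end{equation}

{\it Norm approximation.} Let $\Gamma$ be compact, let $O\supset\Gamma$ be open, and let $H$ be a locally compact operator (\ref{H}). Assume first that its frames are real.

Inserting Dirichlet conditions at two points, one on each side of $\Gamma$, changes the resolvent by finite rank. It leaves two free half-lines and a middle part with compact resolvent. So the essential spectrum of $H$ is $[0,\infty)$, and there is a $\lambda<0$ in the resolvent set. Put $R=(H-\lambda)^{-1}$. Since $(H-i)^{-1}=R\,(1+(\lambda-i)R)^{-1}$, it suffices to approximate $R$ in norm by resolvents at $\lambda$.

Cover $\Gamma$ by bounded open intervals $U_1<\dots<U_m$ with disjoint closures contained in $O$. Their union $U$ can have arbitrarily small measure. The complement $E$ consists of closed intervals $E_0<\dots<E_m$, each inside a gap. Given $\varepsilon>0$, local compactness allows us to choose $U$ so small that
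\begin{equation}\label{e1}
\|R-1_ER1_E\|\le2\|1_UR\|<\varepsilon .
\end{equation}

Let $I_1<\dots<I_q$ be the channels that meet $E$, and let $s^l_\pm$ be the real solutions of (W3) on $I_l$ at $z=\lambda$. For $\mu>1$ define
\begin{equation}
(y_1,y_2)=\big(\mu^{\,l}s^l_-,\ \mu^{-l}s^l_+\big)\qquad\text{near }E\cap I_l ,
\end{equation}
and consider the kernel $K=y_1(x_<)y_2(x_>)$ on $E\times E$. If both arguments lie in the same channel, $K$ equals the kernel of $R$. If they lie in $I_l$ and $I_{l'}$ with $l<l'$, the kernel of $R$ vanishes, while $K=\mu^{l-l'}s^l_-(x_<)s^{l'}_+(x_>)$. Here $s^l_-\in L^2(E\cap I_l)$ and $s^{l'}_+\in L^2(E\cap I_{l'})$, because $l<q$ and $l'>1$. We can therefore fix $\mu$ so large that
\begin{equation}\label{e2}
\|1_EK1_E-1_ER1_E\|<\varepsilon .
\end{equation}

Now join $y$ across the intervals $U_k$ as above, with $\int_U|y|^2<\delta$. By (\ref{milne}), $-y''+Vy=\lambda y$ on $\R$ for a real $V\in C_0^\infty(U)$. The solution $y_1$ decays at $-\infty$, the solution $y_2$ decays at $+\infty$, and (\ref{wr}) holds. Hence $\lambda$ is in the resolvent set of $H_{0,V}$, and $K$, now defined on $\R^2$, is the kernel of $(H_{0,V}-\lambda)^{-1}$. Moreover
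\[
\iint_{U\times\R}K^2\le\delta\,(B+\delta),\qquad B=\int_{E\setminus E_m}y_1^2+\int_{E\setminus E_0}y_2^2<\infty ,
\]
and $B$ does not depend on $\delta$. For small $\delta$ we thus have $\|K-1_EK1_E\|<\varepsilon$. With (\ref{e1}) and (\ref{e2}) this gives $\|K-R\|<3\varepsilon$.

A general operator (\ref{H}) has the form $\tau H\bar\tau$, where $\tau$ is a gauge and $H$ has real frames. Choose a smooth real $\Theta$ with $e^{i\Theta}=\tau$ on $E$ and $A=\Theta'\in C_0^\infty(U)$. Then $H_{A,V}=e^{i\Theta}H_{0,V}e^{-i\Theta}$ and $e^{i\Theta}1_ER1_Ee^{-i\Theta}=\tau1_ER1_E\bar\tau$. The same three estimates give $\|(H_{A,V}-\lambda)^{-1}-\tau R\bar\tau\|<3\varepsilon$.

{\it Strong approximation.} Now let $\Gamma$ and the operator (\ref{H}) be arbitrary, and let $O\supset\Gamma$ be open. The algebraic sum of the cores in (W2) is a core for $H$. Fix finitely many $\psi$ in it. They live in finitely many channels.

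In each of these channels, move the ends inwards to points of $O\cap\Omega$, leaving in place any infinite end at which $\Gamma$ does not accumulate. Take the new ends so close to the old ones that each $Y_\psi$ is constant on the discarded parts. At a new end impose the old boundary line, or any boundary line if the old end was limit point. On the finitely many complementary intervals take the Dirichlet Laplacian.

The result $H'$ is an operator (\ref{H}) for a compact null set $\Gamma'\subset O$. It has finitely many channels, and all their finite ends are limit circle. So it is locally compact, and the norm approximation applies to it. The restriction $\tilde\psi$ of $\psi$ to the shortened channels lies in $D(H')$, and $H'\tilde\psi=H\psi$. Therefore
\[
\big\|\big((H'-i)^{-1}-(H-i)^{-1}\big)(H-i)\psi\big\|\le2\|\psi-\tilde\psi\| ,
\]
which we can make as small as we like.

Choose a sequence $\psi_1,\psi_2,\dots$ in the core such that the vectors $(H-i)\psi_k$ are dense. At step $n$, apply the above to $O_n$ and $\psi_1,\dots,\psi_n$, with all errors below $1/n$. This proves (c). No vector potential was used when the frames are real, so Theorem 2 is proved. $\Box$

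\para{7}
Finally we turn to scattering. Let $\Gamma$ be compact and let there be no walls. For $k\neq0$, let $\psi_k$ be the solution of $L\psi=k^2\psi$ equal to $e^{ikx}$ to the right of $\Gamma$. To the left of $\Gamma$ it equals $\alpha_+(k)e^{ikx}+\alpha_-(k)e^{-ikx}$, and $\alpha_\pm$ are analytic on $\C\setminus\{0\}$ by (\ref{can}). For real $k$ the current is constant, so $|\alpha_+|^2-|\alpha_-|^2=1$. In the notation of [2], the transmission and reflection amplitudes are
\begin{equation}
1+f(k)=1/\alpha_+(k),\qquad b(k)=\alpha_-(k)/\alpha_+(k).
\end{equation}
In particular the transmission vanishes at no positive energy.

\thm{3} {\it Let $H_1$ and $H_2$ be operators (\ref{H}) without walls, on compact null sets $\Gamma_1$ and $\Gamma_2$. If $b_1(k)=b_2(k)$ on an interval of positive $k$, then $H_2=\tau H_1\bar\tau$, where $\tau$ is a gauge for $\Gamma_1\cup\Gamma_2$.}

\medskip\noindent{\it Proof.} Regard both operators as interactions on $\Gamma=\Gamma_1\cup\Gamma_2$. Fix $a$ to the left of $\Gamma$, and normalize both frames to $(1,x-a)$ there. The Weyl function of (\ref{can}) on $(a,\infty)$ at $z=k^2$, $\im k>0$, is then $\psi_k'(a)/\psi_k(a)$. By analytic continuation it is the same for both operators.

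On the gaps write $w_i=\tau_i\rho_i(\cos\vartheta_i,\sin\vartheta_i)$, with $\vartheta_i'=\rho_i^{-2}$. Put $t_i(x)=\int_a^x\rho_i^2$. This is a locally absolutely continuous bijection of $[a,\infty)$ onto $[0,\infty)$ with positive derivative almost everywhere. Its inverse $x_i(t)$ is therefore locally absolutely continuous too. In the variable $t$, the matrix $h_i$ becomes the orthogonal projection onto the direction $\vartheta_i(x_i(t))$.

De Branges' theorem [9] states that two real canonical systems on $(0,\infty)$ with ${\rm tr}\,h=1$ and the same Weyl function have the same $h$ almost everywhere. Hence
\[
\vartheta_1(x_1(t))\equiv\vartheta_2(x_2(t))\pmod\pi
\]
for almost all $t$. The sets $t_i(\Gamma)$ are closed and null. Off their union both sides are smooth, so the congruence holds there everywhere. Differentiating it gives $\rho_1(x_1(t))^{-4}=\rho_2(x_2(t))^{-4}$. Since $dx_i/dt=\rho_i^{-2}$, we obtain $x_1=x_2$. Thus $\rho_1=\rho_2$ and $\vartheta_1\equiv\vartheta_2\pmod\pi$ as functions of $x$, which means $w_2=\tau w_1$ for a gauge $\tau$. $\Box$

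\para{8}
We close with some consequences and with the relation to earlier work.

\begin{enumerate}

\item[{\bf 1.}] At an isolated point $x_0$ of $\Gamma$ inside a channel, our condition connects the Cauchy data by $\Lambda=M(x_0+)M(x_0-)^{-1}\in\mathbb G$. Together with the walls this is the known four-parameter family [3]. The superposition of $\delta$ and $\delta'$ in [2] is the case of real $\Lambda$ with trace $2$.

\item[{\bf 2.}] If $\Gamma$ is infinite, $L|_{C_0^\infty(\Omega)}$ has infinite deficiency indices. It then has maximal symmetric extensions that are not self-adjoint, so conservation of {\it total} probability does not suffice for a unitary dynamics. By Theorem 1, {\it local} conservation does. In particular, $L$ has equal deficiency indices on every conservative space. This extends to all closed null sets the link between flux and deficiency indices proposed in [2].

\item[{\bf 3.}] For compact $\Gamma$, Brasche and Nizhnik [5] call a self-adjoint extension {\it local} if its domain is stable under cutoffs. Their Lemma 1 shows that a local extension satisfies Green's formula on half-lines ending in $\Omega$, which is (\ref{flux}). The converse follows from (\ref{cut}). So Theorem 1 lists all local interactions in their sense.

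They speak of a $\delta'$ interaction if, in addition, the operator splits at no point and the cutoffs themselves lie in its domain. This means that there are no walls and that the constant $1$ is a solution of $L\psi=0$. Normalizing the frame to $(1,x)$ on one gap then gives
\[
w=(1,P),\qquad P\in L^2_{\rm loc}(\R)\ \text{real},\qquad P'=1\ \text{on }\Omega .
\]
Every such $P$ occurs, and it is unique up to a constant. Thus {\it the $\delta'$ interactions on $\Gamma$ correspond one-to-one to the real distributions $(P-x)'\in H^{-1}_{\rm loc}(\R)$ supported in $\Gamma$.}

The strengths constructed in [5--7] are measures. Coefficients in $H^{-1}_{\rm loc}$ are familiar for potentials [10] and for indefinite strings, whose connection with $\delta'$ interactions is used in [11]. What is new here is that this class is exhaustive. On the other hand, [7] also allows singular measures whose closed support is not null, which we do not treat.

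\item[{\bf 4.}] As an example, let $\Gamma$ be the middle-thirds Cantor set. Take $P=x+n$ on the gaps of length $3^{-n}$, and $P=x$ outside $[0,1]$. Then $P\in L^2_{\rm loc}$, since $\sum n^2(2/3)^n<\infty$. The domain contains wave functions that are unbounded near every point of $\Gamma$, and the strength is not a measure near any of them. Nevertheless this Hamiltonian transmits at every positive energy, and it is a norm resolvent limit of smooth real potentials.

\item[{\bf 5.}] For a single point, approximation by potentials goes back to Cheon, Shigehara and their collaborators [12], and it was proved in the norm resolvent sense in [13]. For $\delta'$ interactions with measure strengths, [7] gives an approximation by Sturm--Liouville operators with smooth coefficients. Closest in spirit to paragraph (6.) is Hur's theorem [14] that Weyl functions of smooth potentials are dense among Herglotz functions. That theorem concerns Weyl functions, rather than resolvents in a fixed $L^2(\R)$ with potentials of prescribed support.

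The passage from a Schr\"odinger equation to (\ref{can}) is standard [8, 14], and the amplitude--phase form (\ref{milne}) is Milne's [15].

The local compactness in Theorem 2 can fail. For $\Gamma=\{0,1,\frac12,\frac13,\dots\}$ with Neumann conditions on every gap, the eigenvalue $0$ has infinitely many independent eigenfunctions supported in $[0,1]$. This operator is a strong, but not a norm, resolvent limit of smooth Hamiltonians.

\item[{\bf 6.}] Uniqueness in inverse scattering is known for compactly supported potentials [16], and for such potentials with one transfer condition [17]. Theorem 3 allows arbitrary compact null sets, not known in advance. It is an application of de Branges' theorem, and the recovery of $x$ from the angle follows the smooth case in [14].

\item[{\bf 7.}] The proof of Theorem 1 also applies to $L=-d^2/dx^2+V_0$ with real $V_0\in L^2_{\rm loc}(\Omega)$, however singular at $\Gamma$. One replaces affine functions by solutions of $Lu=0$ on the gaps, and the lower left entry of $N$ by $V_0$. Our results are one-dimensional: the identity (\ref{plucker}) relies on the Cauchy data having two components, and we make no claim in higher dimensions.

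\end{enumerate}

\section*{References}
\begin{enumerate}
\item S. Albeverio, F. Gesztesy, R. H\o egh-Krohn and H. Holden, ``Solvable Models in Quantum Mechanics,'' 2nd ed., AMS Chelsea (Providence, 2005).

\item L. J. Boya and E. C. G. Sudarshan, ``Point Interactions from Flux Conservation,'' preprint CPP-94-28, UTTG-14-94 (1994).

\item P. \v{S}eba, Czech. J. Phys. B {\bf 36}, 667--673 (1986); M. Carreau, J. Phys. A {\bf 26}, 427--432 (1993).

\item A. Kostenko and M. Malamud, ``1-D Schr\"odinger operators with local point interactions: a review,'' arXiv:1303.4055. For recent work with finitely many points see G. Fucci and J. Stanfill, arXiv:2609.19322.

\item J. F. Brasche and L. Nizhnik, ``One-dimensional Schr\"odinger operators with $\delta'$-interactions on a set of Lebesgue measure zero,'' arXiv:1112.2545.

\item S. Albeverio and L. Nizhnik, Math. Nachr. {\bf 279}, 467--476 (2006).

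\item J. Eckhardt, A. Kostenko, M. Malamud and G. Teschl, J. Differential Equations {\bf 257}, 415--449 (2014).

\item J. Behrndt, S. Hassi and H. de Snoo, ``Boundary Value Problems, Weyl Functions, and Differential Operators,'' Birkh\"auser (Cham, 2020), Ch. 7; C. Remling, ``Spectral Theory of Canonical Systems,'' De Gruyter (Berlin, 2018).

\item L. de Branges, ``Hilbert Spaces of Entire Functions,'' Prentice-Hall (Englewood Cliffs, 1968); see also Ch. 5 of Remling's book in [8].

\item A. M. Savchuk and A. A. Shkalikov, Math. Notes {\bf 66}, 741--753 (1999).

\item J. Eckhardt and A. Kostenko, ``On the absolutely continuous spectrum of generalized indefinite strings,'' arXiv:1902.07898.

\item T. Cheon and T. Shigehara, Phys. Lett. A {\bf 243}, 111--116 (1998); T. Shigehara, H. Mizoguchi, T. Mishima and T. Cheon, arXiv:quant-ph/9812006.

\item P. Exner, H. Neidhardt and V. A. Zagrebnov, Commun. Math. Phys. {\bf 224}, 593--612 (2001); see also S. Albeverio and L. Nizhnik, Ukrainian Math. J. {\bf 52}, 664--672 (2000).

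\item I. Hur, ``Density of Schr\"odinger Weyl--Titchmarsh $m$ functions on Herglotz functions,'' J. Differential Equations {\bf 260} (2016), arXiv:1501.01268.

\item W. E. Milne, Phys. Rev. {\bf 35}, 863--867 (1930).

\item A. G. Ramm, ``One-dimensional inverse scattering and spectral problems,'' arXiv:math-ph/0309028.

\item S. Currie, M. Nowaczyk and B. A. Watson, ``Inverse scattering on the line with a transfer condition,'' arXiv:1707.01008.
\end{enumerate}

\end{document}
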